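\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\RM}{RM}

\begin{document}

\title[$\aleph_0$-stability up to perturbation]{Baire category and
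  $\aleph_0$-stability up to perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Ben Yaacov's characterisation of
  $\aleph_0$-stability up to perturbation by stability up to
  perturbation in all infinite cardinals, by Cantor-Bendixson
  analysability, and by Morley ranks.

  The distance between two types is the supremum of the distances
  between their restrictions to finite sets.
  Given this, analysability follows from one application of Baire's
  theorem, with no perfect trees and no precise quotients.
  The same argument proves his criterion for the analysability of
  abstract topometric spaces.
\end{abstract}

\maketitle

\section*{Introduction}

A metric theory may have too many types to be $\aleph_0$-stable, and
yet have few of them once small changes in the structure are
tolerated.
Probability algebras with a generic automorphism are an example
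\cite{BB}.
Ben Yaacov's paper \cite{BY} on topometric spaces culminates in an
analogue, for this notion, of Morley's results on totally
transcendental theories \cite{Mo}.
A countable theory is $\aleph_0$-stable up to perturbation if and only
if it is $\lambda$-stable up to perturbation for all $\lambda$, if and
only if its type spaces over models are Cantor-Bendixson analysable.
For complete theories this amounts to the existence of ordinal Morley
ranks \cite[Theorem~4.15 and Corollary~4.16]{BY}.
Our purpose is to give a short and complete proof of this theorem.

The main step is to pass from countable parameter sets to arbitrary
ones.
In \cite{BY} one builds a perfect tree of compact sets in a
non-analysable space, rebuilds it out of zero sets, pushes it to a
precise quotient of countable weight, and counts its branches.
To apply this to types one needs restriction maps to be precise.
That assertion, \cite[Lemma~4.13]{BY}, is left there as an exercise,
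and it turns out to fail in general (Example~\ref{exm:NotPrecise}).
The closest later work we know is Hanson's treatment of approximate
stability for the more general distortion systems
\cite[Proposition~3.24]{Ha}.
It also uses a binary tree, along with a counting argument on a
transfinite sequence of derivatives.

We use neither the tree nor that counting argument.
One ultraproduct shows that a type space carries the supremum of the
metrics over finite parameter sets.
So whenever a basic open piece of a closed set of types has large
diameter, finitely many parameters show it.
We close a countable parameter set under the choice of such parameters.
Over that set Baire's theorem supplies a piece of small diameter,
and by closure its diameter over the whole model is small too.
The converse is a condensation argument of a few lines.

The tools are classical, and we claim only the resulting proof.
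Analysability is the \emph{fragmentability} of Jayne and Rogers
\cite{JR}.
For products of ordinary metric spaces, its equivalence with the
separability of countable projections is due to Namioka \cite{Na} and
to Cascales, Namioka and Orihuela \cite{CNO}.
Proposition~\ref{prp:Baire} is a version of one direction for factors
whose metrics are only lower semi-continuous.
In place of the customary dyadic tree, its proof combines the well
known Baire argument for Polish spaces (see \cite[Theorem~3.2]{HSZ})
with the closing-off used in separable reduction (see \cite{CK}).
The minimal closed set in Lemma~\ref{lem:Image} is a standard device
in the same subject \cite{Na}.
None of these results, and no result of \cite{BY}, is assumed below.

Section~\ref{sec:Topo} fixes the terminology.
Section~\ref{sec:CB} contains the topological arguments, and deduces
from them the abstract criterion
\cite[Theorem~3.18 and Corollary~3.21]{BY}.
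Section~\ref{sec:Pert} proves the main result,
Theorem~\ref{thm:Main}, for which only
Subsection~\ref{sec:CBBasic} and Lemma~\ref{lem:Finite} are needed.

Background on continuous logic, including the theorems of \L o\'s and
L\"owenheim-Skolem, can be found in \cite{BBHU}.
Statement numbers in \cite{BY} and \cite{Ha} refer to the arXiv texts.

\section{Topometric spaces}
\label{sec:Topo}

All our topometric spaces are compact.
Metrics take values in $[0,\infty]$, and $d(x,\emptyset) = \infty$.

\begin{dfn}[\cite{BY}]
  A \emph{topometric space} is a compact Hausdorff space $X$ with a
  metric $d$ that is lower semi-continuous, meaning that each set
  $\{(x,y)\colon d(x,y) \leq r\}$ is closed.
  A \emph{morphism} $\pi\colon X \to Y$ is a map that is continuous
  for the topologies and uniformly continuous for the metrics.
  It is \emph{precise} if
  $d(\pi x,y) = d(x,\pi^{-1}(y))$ for all $x \in X$ and $y \in Y$.
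  A \emph{precise quotient} is a surjective precise morphism.
\end{dfn}

The words open, closed and base always refer to the compact topology.
The balls $\overline B(x,r) = \{y\colon d(x,y) \leq r\}$ are closed.
We write $\wt(X)$ for the least size of a base and $\|X\|$ for the
least size of a metrically dense subset.
A surjective $1$-Lipschitz map does not increase $\|X\|$.

\begin{dfn}
  A \emph{presentation} of a topometric space $X$ is a family of
  continuous maps $\pi_i\colon X \to X_i$, $i \in I$, into topometric
  spaces $(X_i,d_i)$ with countable bases, such that
  \[
    d(x,y) = \sup_{i \in I} d_i(\pi_i x,\pi_i y)
    \qquad \text{for all } x,y \in X.
  \]
  For $J \subseteq I$ put $\pi_J = (\pi_i)_{i \in J}$.
  Give $X_J = \pi_J(X) \subseteq \prod_{i \in J} X_i$ the product
  topology and the supremum metric $d_J$.
\end{dfn}

Suprema preserve lower semi-continuity, so each $X_J$ is a topometric
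space.

\section{Cantor-Bendixson ranks}
\label{sec:CB}

\subsection{Analysability and density}
\label{sec:CBBasic}

Call a set \emph{$\eps$-separated} if its distinct points are at
distance greater than $\eps$, and \emph{$\eps$-finite} if the sizes of
its $\eps$-separated subsets have a finite bound.

\begin{dfn}[\cite{BY}]
  \label{dfn:CB}
  Fix $\eps > 0$, and let \emph{small} mean either ``of diameter at
  most $\eps$'' or ``$\eps$-finite''.
  Put $X^{(0)} = X$, obtain $X^{(\alpha+1)}$ by deleting from
  $X^{(\alpha)}$ its small relatively open subsets, and take
  intersections at limits.
  The space $X$ is \emph{CB-analysable} if this sequence reaches
  $\emptyset$ for every $\eps > 0$.
  With the second meaning of small, the \emph{rank} of a non-empty
  $K \subseteq X$ is
  $\CB_{f,\eps}(K) = \sup\{\alpha\colon K \cap X^{(\alpha)} \neq
  \emptyset\}$, an ordinal or $\infty$.
\end{dfn}

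We first remove the ordinals from this definition.
The comparison of the two meanings of small follows
\cite[Lemma~3.2]{BY}.

\begin{lem}
  \label{lem:Frag}
  With either meaning of small, $X$ is CB-analysable if and only if
  every non-empty closed set has non-empty relatively open subsets of
  arbitrarily small diameter.
\end{lem}
\begin{proof}
  If every non-empty closed set has a non-empty small relatively open
  subset, the sequence $X^{(\alpha)}$ decreases strictly until it is
  empty.
  Conversely, if it reaches $\emptyset$, then the first step which
  deletes a point of a given closed set provides such a subset.

  A set of diameter at most $\eps$ is $\eps$-finite.
  In the other direction, let $U$ be non-empty and $\eps$-finite,
  with a maximal $\eps$-separated subset $\{a_0,\ldots,a_k\}$.
  Then $U \setminus \bigcup_{j \geq 1} \overline B(a_j,\eps)$ is open
  in $U$, contains $a_0$, and has diameter at most $2\eps$.
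\end{proof}

From now on we use analysability in this form.

\begin{prp}
  \label{prp:Baire}
  Suppose that $X$ has a presentation in which
  $\|X_J\| \leq \aleph_0$ for every countable $J \subseteq I$.
  Then $X$ is CB-analysable.
\end{prp}
\begin{proof}
  Fix a non-empty closed $F \subseteq X$, a number $\eps > 0$, and a
  countable base of each $X_i$.
  A \emph{$J$-box} is a finite intersection of sets $\pi_i^{-1}(V)$
  with $i \in J$ and $V$ basic, the empty intersection being $X$.
  Call an $I$-box $U$ \emph{wide} if $\diam(U \cap F) > \eps$.
  In that case choose $i(U) \in I$ such that
  $\diam \pi_{i(U)}(U \cap F) > \eps$.
  A countable set of indices has countably many boxes, and each box
  uses finitely many indices.
  Closing off in $\omega$ steps therefore gives a countable $J$ which
  contains $i(U)$ for every wide $J$-box $U$.

  Countably many closed balls of radius $\eps/2$ cover $X_J$.
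  By Baire's theorem, one of them contains a non-empty relatively open
  subset of the compact set $\pi_J(F)$.
  Hence there is a $J$-box $U$ meeting $F$ with
  $\diam \pi_J(U \cap F) \leq \eps$.
  If $U$ were wide, this would contradict $i(U) \in J$.
  So $\diam(U \cap F) \leq \eps$.
\end{proof}

\begin{prp}
  \label{prp:Density}
  If $X$ is CB-analysable then $\|X\| \leq \wt(X)$.
\end{prp}
\begin{proof}
  The finite case is trivial, so fix a base of infinite size
  $\lambda = \wt(X)$, and $\eps > 0$.
  Call a set \emph{thin} if it is covered by at most $\lambda$ sets of
  diameter at most $\eps$.
  The union $W$ of all thin basic open sets is thin.
  If $W \neq X$, there is a basic open $U$ such that $U \setminus W$
  is non-empty and has diameter at most $\eps$.
  But then $U$ is thin, so $U \subseteq W$, which is absurd.
  Thus $X$ is thin.
  Choosing a point in each non-empty covering set, for
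  $\eps = 1,\frac12,\frac13,\ldots$, gives a metrically dense set of
  size at most $\lambda$.
\end{proof}

\subsection{Images and quotients}

The next lemma will let us compute ranks in the monster model alone.

\begin{lem}
  \label{lem:Image}
  If $X$ is CB-analysable and $\pi\colon X \to Y$ is a surjective
  morphism, then $Y$ is CB-analysable.
\end{lem}
\begin{proof}
  Let $F \subseteq Y$ be non-empty and closed, and let $\eps > 0$.
  The fibres of $\pi$ are compact, so Zorn's lemma gives a minimal
  closed $K \subseteq X$ with $\pi(K) = F$.
  By analysability and uniform continuity, $K$ has a non-empty
  relatively open subset $U$ with $\diam \pi(U) \leq \eps$.
  The set $F \setminus \pi(K \setminus U)$ is open in $F$, is
  contained in $\pi(U)$, and is non-empty by minimality.
\end{proof}

We can now recover the abstract criterion of \cite{BY}, although
Section~\ref{sec:Pert} does not depend on it.
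A family $\cQ$ of precise quotients of $X$ is \emph{sufficient} if for
each $\Phi \subseteq C(X,[0,1])$ it contains some $\pi\colon X \to Y$
with $\wt(Y) \leq |\Phi| + \aleph_0$ through which all members of
$\Phi$ factor.

\begin{thm}
  \label{thm:Quot}
  For a topometric space $X$ with a sufficient family $\cQ$ of precise
  quotients, the following are equivalent:
  \begin{enumerate}
  \item $X$ is CB-analysable.
  \item Each image $Y$ of $X$ under a morphism is CB-analysable.
  \item Each precise quotient $Y$ of $X$ is CB-analysable.
  \item Each $Y \in \cQ$ with a countable base is CB-analysable.
  \item Each $Y \in \cQ$ with a countable base has
    $\|Y\| \leq \aleph_0$.
  \end{enumerate}
  In \textnormal{(ii)} and \textnormal{(iii)} one may also replace
  analysability with $\|Y\| \leq \wt(Y)$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:Image} and Proposition~\ref{prp:Density}, each
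  condition, including the two variants, follows from (i) and implies
  (v).
  So assume (v).
  Let $\pi_i\colon X \to X_i$, $i \in I$, list the members of $\cQ$
  with a countable base, and let $[y]_i$ be the fibre of $\pi_i$
  through $y$.
  By preciseness,
  \[
    d_i(\pi_i x,\pi_i y) = d(x,[y]_i) \leq d(x,y).
  \]
  If $d(x,y) > r$, Urysohn's lemma gives a function in $C(X,[0,1])$
  which is $0$ at $y$ and $1$ on $\overline B(x,r)$.
  It factors through some $\pi_i$, and then $d(x,[y]_i) \geq r$.
  Hence the $\pi_i$ form a presentation.

  If $J \subseteq I$ is countable, then $X_J$ has a countable base, so
  countably many continuous functions separate its points.
  Their compositions with $\pi_J$ factor through a single $\pi_k$,
  $k \in I$.
  Thus $[y]_k \subseteq [y]_i$ for all $y \in X$ and $i \in J$, whence
  $d_J(\pi_J x,\pi_J y) \leq d_k(\pi_k x,\pi_k y)$.
  It follows that $\|X_J\| \leq \|X_k\| \leq \aleph_0$, and
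  Proposition~\ref{prp:Baire} gives (i).
\end{proof}

\section{Perturbation metrics}
\label{sec:Pert}

\subsection{Definitions and finite character}

The definitions here come from \cite{BYp,BY}.
A \emph{perturbation system} $\fp$ for a theory $T$ equips each
$\tS_m(T)$ with a lower semi-continuous metric $d_\fp$, in such a way
that the map $\tS_\ell(T) \to \tS_m(T)$ induced by any map of
variables $m \to \ell$ is precise.
The map $\tS_1(T) \to \tS_2(T)$ has image $[x=y]$, so its preciseness
gives, for $p,q \in \tS_2(T)$,
\begin{equation}
  \label{eq:Equality}
  d_\fp(p,q) < \infty
  \quad \Longrightarrow \quad
  \bigl( p \in [x=y] \Longleftrightarrow q \in [x=y] \bigr).
\end{equation}
A \emph{$\fp(r)$-perturbation} is a bijection $\theta\colon M \to N$
between models of $T$ with
$d_\fp(\tp(\bar c),\tp(\theta \bar c)) \leq r$ for all finite tuples
$\bar c$ in $M$.

Let $A$ be a subset of a model of $T$, and let $T(A)$ be the theory of
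that model with names for the members of $A$.

\begin{dfn}
  An \emph{$r$-witness} for $p,q \in \tS_n(A)$ consists of models
  $M,N$ of $T(A)$, realisations $\bar a \in M^n$ of $p$ and
  $\bar b \in N^n$ of $q$, and a $\fp(r)$-perturbation
  $\theta\colon M \to N$ such that
  \begin{equation}
    \label{eq:Witness}
    d^M(c,e) = d^N(\theta c,e), \qquad
    |d^M(c,a_j) - d^N(\theta c,b_j)| \leq r
  \end{equation}
  for all $c \in M$, $e \in A$ and $j < n$.
  Let $\tilde d_A(p,q)$ be the infimum of those $r$ for which an
  $r$-witness exists.
\end{dfn}

This is the metric denoted $\tilde d_{\fp\rest_A}$, or just
$\tilde d_\fp$, in \cite{BY}, and we always equip $\tS_n(A)$ with it.
The first condition in \eqref{eq:Witness} implies that $\theta$ fixes
$A$ pointwise.
If one prefers to require only that, nothing below changes.
For $A \subseteq B$, a witness over $B$ is also one over $A$, so the
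restriction map $\tS_n(B) \to \tS_n(A)$ is a continuous $1$-Lipschitz
surjection.

\begin{lem}
  \label{lem:Finite}
  For any parameter set $B$, the function $\tilde d_B$ is lower
  semi-continuous, and
  \[
    \tilde d_B(p,q)
    = \sup \bigl\{ \tilde d_A(p\rest_A,q\rest_A)\colon
    A \subseteq B \text{ finite} \bigr\}.
  \]
\end{lem}
\begin{proof}
  Let $\cU$ be an ultrafilter on a set of indices $k$, and let
  $p_k,q_k \in \tS_n(B)$ have limits $p,q$ along $\cU$.
  Let $A_k \subseteq B$ be such that each $e \in B$ lies in $A_k$ for
  almost all $k$.
  Suppose that $p_k\rest_{A_k}$ and $q_k\rest_{A_k}$ have an
  $r$-witness $(M_k,N_k,\bar a_k,\bar b_k,\theta_k)$ for each $k$.
  We claim that the ultraproduct is an $r$-witness for $p,q$.

  Put $M = \prod_\cU M_k$ and $N = \prod_\cU N_k$, interpreting
  $e \in B$ as $[e^{M_k}]$ and $[e^{N_k}]$ respectively.
  By \L o\'s's theorem these are models of $T(B)$ in which
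  $[\bar a_k]$ realises $p$ and $[\bar b_k]$ realises $q$.
  For tuples $\bar c_k \in M_k^m$, the same theorem and the lower
  semi-continuity of $d_\fp$ give
  \[
    d_\fp\bigl( \tp([\bar c_k]), \tp([\theta_k \bar c_k]) \bigr)
    \leq r.
  \]
  By the case $m = 2$ and \eqref{eq:Equality}, the map
  $\theta\colon [c_k] \mapsto [\theta_k c_k]$ is well defined and
  injective.
  It is onto because each $\theta_k$ is, so it is a
  $\fp(r)$-perturbation.
  The conditions \eqref{eq:Witness} pass to the limit, which proves
  the claim.

  Now take $A_k = B$.
  A pair $(p,q)$ in the closure of $\{\tilde d_B \leq s\}$ is an
  ultralimit of pairs in that set, so it has an $r$-witness for every
  $r > s$.
  This is lower semi-continuity.
  Next let $A_k$ run through the finite subsets of $B$, let $\cU$
  contain $\{k\colon e \in A_k\}$ for each $e \in B$, and take
  $p_k = p$, $q_k = q$.
  The claim gives $\tilde d_B(p,q) \leq r$ for every $r$ above the
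  displayed supremum.
  The opposite inequality holds since restrictions are $1$-Lipschitz.
\end{proof}

\begin{rmk}
  The statement of the main theorem presupposes that $\tilde d_A$ is a
  metric.
  Here, for completeness, is a verification.
  Identities and inverses give $\tilde d_A(p,p) = 0$ and symmetry.
  A non-principal ultraproduct of $1/k$-witnesses is a $0$-witness,
  that is, an isomorphism over $A$ sending $\bar a$ to $\bar b$, so
  $\tilde d_A(p,q) = 0$ implies $p = q$.
  Finally, in an $r$-witness for $p,q$ and an $s$-witness for $q,q'$,
  the two models with a named realisation of $q$ are elementarily
  equivalent.
  Elementarily equivalent structures have isomorphic ultrapowers
  \cite[Theorem~5.7]{BBHU}, so suitable ultrapowers of the two
  witnesses compose to an $(r+s)$-witness for $p,q'$.
\end{rmk}

\subsection{Stability up to perturbation}

Let $T$ be countable and $\lambda$ an infinite cardinal.
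Then $T$ is \emph{$\fp$-$\lambda$-stable} if
$\|\tS_n(A)\| \leq \lambda$ for all $n$ and all $A$ with
$|A| \leq \lambda$.
Recall that the sets $[\varphi(\bar x,\bar e) < \frac12]$ form a base
of $\tS_n(A)$, as $\varphi$ ranges over a countable dense family of
formulae and $\bar e$ over tuples from a dense subset of $A$.
Hence
\begin{equation}
  \label{eq:Weight}
  \wt(\tS_n(A)) \leq \|A\| + \aleph_0.
\end{equation}

\begin{thm}[Ben Yaacov]
  \label{thm:Main}
  For a perturbation system $\fp$ of a countable theory $T$, the
  following are equivalent:
  \begin{enumerate}
  \item $T$ is $\fp$-$\lambda$-stable for every infinite $\lambda$.
  \item $T$ is $\fp$-$\aleph_0$-stable.
  \item $\tS_n(M)$ is metrically separable for all $n$ and all
    separable models $M$.
  \item $\tS_n(M)$ is CB-analysable for all $n$ and all models $M$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
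  Take $\lambda = \aleph_0$.

  (ii) $\Longrightarrow$ (iv).
  By Lemma~\ref{lem:Finite} and \eqref{eq:Weight}, the restrictions to
  finite subsets of $M$ form a presentation of $X = \tS_n(M)$.
  If $J$ is a countable family of such subsets, then $\bigcup J$ is
  countable and $X_J$ is a $1$-Lipschitz image of $\tS_n(\bigcup J)$.
  So $\|X_J\| \leq \aleph_0$, and Proposition~\ref{prp:Baire} applies.

  (iv) $\Longrightarrow$ (iii) and (i).
  Proposition~\ref{prp:Density} and \eqref{eq:Weight} give
  $\|\tS_n(M)\| \leq \|M\| + \aleph_0$, and in particular (iii).
  By L\"owenheim-Skolem, a set $A$ of size at most $\lambda$ lies in a
  model $M$ with $\|M\| \leq \lambda$.
  Then $\|\tS_n(A)\| \leq \|\tS_n(M)\| \leq \lambda$.

  (iii) $\Longrightarrow$ (ii).
  Use the last two sentences with $\lambda = \aleph_0$.
\end{proof}

Suppose that $T$ is also complete, with monster model $\bar M$.
The \emph{$\eps$-Morley rank up to $\fp$} of a non-empty
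type-definable set $Z \subseteq \bar M^n$ is
$\RM_{\fp,\eps}(Z) = \CB_{f,\eps}([Z])$, computed in $\tS_n(\bar M)$.

\begin{cor}
  A complete countable theory is $\fp$-$\aleph_0$-stable if and only
  if all the ranks $\RM_{\fp,\eps}(Z)$, $\eps > 0$, are ordinals.
\end{cor}
\begin{proof}
  The largest rank is that of $Z = \bar M^n$, so the condition says
  that each $\tS_n(\bar M)$ is CB-analysable.
  It is necessary by Theorem~\ref{thm:Main}.
  Conversely, assume it holds.
  Any countable parameter set $A$ may be taken inside $\bar M$.
  Then $\tS_n(A)$ is CB-analysable by Lemma~\ref{lem:Image}, and
  $\|\tS_n(A)\| \leq \aleph_0$ by Proposition~\ref{prp:Density} and
  \eqref{eq:Weight}.
\end{proof}

For the trivial perturbation system this is the characterisation of
ordinary $\aleph_0$-stability by Morley ranks.

We end by showing why Theorem~\ref{thm:Main} cannot be obtained by
applying Theorem~\ref{thm:Quot} to the restriction maps.

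\begin{exm}
  \label{exm:NotPrecise}
  Let $T$ say that the metric is $\{0,1\}$-valued and that the values
  of a unary predicate $P$ are dense in $[0,1]$.
  In a saturated model $P$ takes each value infinitely often, so by
  back-and-forth $T$ eliminates quantifiers.
  For $p,q \in \tS_m(T)$, let $d_\fp(p,q)$ be
  $\max_j |P(x_j)^p - P(x_j)^q|$ if $p$ and $q$ impose the same
  equalities between variables, and $\infty$ otherwise.
  The values of $P$ at distinct points can be changed independently,
  so this is a perturbation system.
  Its $\fp(r)$-perturbations are the bijections which change $P$ by at
  most $r$.

  Fix a model $M$.
  Let $N_t \succeq M$ be obtained by adding one point $b$ with
  $P(b) = t$, and let $p_t$ be the type of $b$ over $M$ in $N_t$.
  The identity map $N_0 \to N_t$ shows that
  $\tilde d_M(p_0,p_t) \leq t$.
  Now let $p = \tp(b/N_0)$, which extends $p_0$, and let
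  $q \in \tS_1(N_0)$ be any extension of $p_t$, where $0 < t < 1$.
  Then $p$ says $x = b$ while $q$ says $d(x,b) = 1$.
  Taking $c = b$ in \eqref{eq:Witness} gives
  $\tilde d_{N_0}(p,q) \geq 1$.
  Thus the restriction $\tS_1(N_0) \to \tS_1(M)$ is not precise.
\end{exm}

\end{document}
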